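\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm, xcolor}
\usepackage[T1]{fontenc}

\definecolor{darkblue}{rgb}{0.0,0,0.7}
\newcommand{\emp}[1]{\emph{\color{darkblue}#1}}

\def\Pc{\mathcal{P}_c}
\def\Bni{\mathcal{B}_{n+1}}
\def\NC{\mathrm{NC}}
\def\zero{\hat{0}}
\def\one{\hat{1}}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{nota}{Notation}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{exple}[thm]{Example}

\title[Edge geodesics and noncrossing partitions]{Noncrossing partitions, spindles and edge geodesics in the links of the dual braid complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed geodesic contained in the $1$-skeleton of the diagonal link of a noncrossing partition lattice of type $A$ or $B$ has length at least $2\pi$. This holds in every rank and for every interval of the lattice. Short geodesics of this kind are the obstruction to nonpositive curvature of the dual braid complex which was singled out by Brady and McCammond. The proof involves the singletons of the partitions met by the geodesic, together with a rank inequality which comes from planarity. We also determine the geodesics of length exactly $2\pi$. Geodesics which leave the $1$-skeleton are not treated, so that the conjecture that braid groups are $\mathrm{CAT}(0)$ is not settled here.
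\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The dual braid monoid is a Garside submonoid of the braid group $\Bni$ on $n+1$ strands, discovered by Birman, Ko and Lee (see \cite{BKL}) and extended to all finite Coxeter groups by Bessis (see \cite{Dual}). Its simple elements form a graded lattice $\Pc$ of rank $n$, the lattice of noncrossing partitions. A recurring question is how much of the braid group can be read from this finite lattice. On the linear side, the simple elements map to a basis of the Temperley-Lieb algebra, as shown by Zinno (see \cite{Z}). Gobet compared this basis with the diagram basis by translating algebraic conditions into statements about the polygons of a noncrossing partition (see \cite{Gob}).

On the geometric side, Brady glued the chains of $\Pc$ into a finite classifying space for $\Bni$ (see \cite{Brady}), whose universal cover is the \emp{dual braid complex}. Brady and McCammond put a piecewise Euclidean metric on it and conjectured that this metric is $\mathrm{CAT}(0)$ (see \cite[Conjecture 8.4]{BM}). They reduced the conjecture to a statement about the \emp{diagonal links} of the intervals of $\Pc$, which are finite piecewise spherical complexes: none of them should contain a closed geodesic of length less than $2\pi$. They proved it for five strands. The case of six strands is due to Haettel, Kielak and Schwer (see \cite{HKS}) and that of seven strands to Jeong (see \cite{Jeong}). We refer to \cite{DR} and \cite{PV} for recent accounts of the conjecture.

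The approach of \cite{BM} rests on the closed geodesics which stay in the $1$-skeleton of a diagonal link. We call them \emp{edge geodesics}. Each of them gives a zigzag of complementary elements of the lattice, called a \emp{spindle}. In rank $4$, short edge geodesics are the only obstruction to nonpositive curvature. They occur in type $D_4$ but not in types $A_4$ and $B_4$, and Brady and McCammond proposed to use spindles as a curvature test in every rank. This leads to the problem of deciding whether short edge geodesics ever occur for braid groups. The difficulty is that $\Pc$ is far from being modular, and that the edges of its diagonal link become arbitrarily short as $n$ grows.

In this paper, we solve this problem. We show that in types $A_n$ and $B_n$, for every $n$ and every interval of $\Pc$, all edge geodesics have length at least $2\pi$ (Theorem \ref{thm:final} and Corollary \ref{cor:final}). The corresponding statement for arbitrary spindles is false (Example \ref{ex:spindle}), so that the metric has to be used. A geodesic can only be short because of certain vertices, which we call heavy, at which the modular rank identity fails in a specific direction. Using the polygons of the partitions, we show that heavy vertices either keep away from each other or come with long edges. This settles all geodesics with at least eight edges. For hexagons we need in addition an inequality between the six ranks. We stress that our result falls short of the $\mathrm{CAT}(0)$ conjecture, which also requires a bound for the geodesics crossing simplices of higher dimension.

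\section{Noncrossing partitions and their diagonal links}

\subsection{Noncrossing partitions of types $A$ and $B$}\label{sec:nc}
In type $A_n$, the lattice $\Pc$ is the lattice $\NC_{n+1}$ of noncrossing partitions of $n+1$ points on a circle (see \cite{Krew}, \cite{Brady}). In type $B_n$, it is the lattice of those noncrossing partitions of $2n$ points which are invariant under a half-turn (see \cite{Reiner}, \cite{Dual}, \cite{BW}). Any interval in one of these lattices is isomorphic to a product of lattices of these two kinds. The following setting allows us to treat all such products at once.

Let $D$ be a finite disjoint union of closed round discs. Let $\iota$ be an isometric involution of $D$ which maps each disc either to another disc, or to itself by a half-turn. Let $E\subset\partial D$ be a finite $\iota$-stable set with at least two points on each boundary circle.

\begin{defn}
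The \emp{classical noncrossing partition lattice} attached to $(D,\iota,E)$ is the set $L$ of $\iota$-invariant partitions of $E$ such that each block lies in a single disc and the convex hulls of the blocks are pairwise disjoint. It is ordered by refinement.
\end{defn}

A pair of discs exchanged by $\iota$ contributes a factor of type $A$, and an invariant disc contributes a factor of type $B$.

\begin{nota}
For $x\in L$, we write $|x|\subset D$ for the union of the convex hulls of the blocks of $x$, and $\nu(x)$ for the number of blocks of $x$ which are not $\iota$-invariant. A point $i\in E$ is a \emp{singleton} of $x$ if $\{i\}$ is a block of $x$. The \emp{gaps} are the midpoints of the arcs of $\partial D\setminus E$.
\end{nota}

We will use the following standard facts (see \cite{Krew}, \cite{Reiner}). The poset $L$ is a graded lattice, whose meet is the common refinement and whose rank function is
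\begin{equation}\label{eq:rank}
\rk x=\frac{\#E-\nu(x)}{2}.
\end{equation}
Let $K(x)$ be the partition of the set of gaps in which two gaps of a disc are in the same block if the chord joining them is disjoint from $|x|$. The map $K$ is the \emp{Kreweras complement}. It is an anti-isomorphism from $L$ to the classical noncrossing partition lattice on the set of gaps.

Let $F\subset D$ be an $\iota$-stable finite union of compact convex sets, containing $E$. We denote by $\Pi(F)$ the partition of $E$ given by the connected components of $F$. It lies in $L$, because two paths in a disc which join interlaced pairs of boundary points must meet. If $z\geq x_1,\dots,x_m$, then $|z|$ contains each $|x_j|$. It follows that
\begin{equation}\label{eq:join}
x_1\vee\dots\vee x_m=\Pi(|x_1|\cup\dots\cup|x_m|).
\end{equation}

We need two ways of producing cover relations.

\begin{lem}\label{lem:merge}
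Let $F=|x_1|\cup\dots\cup|x_m|$. Let $\sigma$ be a segment whose endpoints lie in $F$ and whose interior is disjoint from $F$. Then $\Pi(F\cup\sigma\cup\iota\sigma)$ is equal to $\Pi(F)$ if both endpoints lie in the same component of $F$, and covers $\Pi(F)$ otherwise.
\end{lem}
\begin{proof}
The segments $\sigma$ and $\iota\sigma$ lie in different discs or are parallel. Hence they are equal or have no common point outside $F$. Let $Q,Q'$ be the blocks of $\Pi(F)$ corresponding to the endpoints of $\sigma$. The new partition is obtained by merging $Q$ with $Q'$ and $\iota Q$ with $\iota Q'$. Assume that $Q\neq Q'$. They are not both invariant, since the hull of an invariant block contains the center of its disc. If one of them is invariant, or if $Q'=\iota Q$, then two non-invariant blocks disappear. Otherwise four non-invariant blocks are replaced by two. In all cases $\nu$ decreases by $2$.
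\end{proof}

\begin{defn}\label{def:cut}
Let $Q$ be a block of $x\in L$. Let $\eta$ be a chord joining two gaps, with points of $Q$ on both sides of it. To \emp{cut} $Q$ along $\eta$ is to split $Q$ according to the sides of $\eta$, and $\iota Q$ according to the sides of $\iota\eta$, leaving the other blocks unchanged.
\end{defn}

\begin{rmq}\label{rmq:cut}
The result is an element of $L$ covered by $x$. Indeed, if $Q\neq\iota Q$, two non-invariant blocks are replaced by four. If $Q=\iota Q$, then $Q$ is replaced by two opposite outer pieces and by an invariant middle piece, which may be empty. In both cases $\nu$ increases by $2$. In particular, if $i$ is not a singleton of $x$, then turning $i$ and $\iota(i)$ into singletons gives an element covered by $x$.
\end{rmq}

\subsection{Diagonal links}\label{sec:link}
The material of this subsection and of the next one is due to Brady and McCammond \cite{BM}, apart from Example \ref{ex:spindle}. Here $L$ is any finite graded lattice, of rank $N\geq 2$.

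For a nonempty proper subset $U$ of $\{1,\dots,N\}$, let $v_U$ be the orthogonal projection of its characteristic vector to the hyperplane of $\mathbb{R}^N$ where the coordinates sum to zero. If $U\subset U'$ have cardinalities $r\leq R$, the angle between $v_U$ and $v_{U'}$ is the number $\theta(r,R)\in[0,\pi/2)$ given by
\begin{equation}\label{eq:theta}
\cos^2\theta(r,R)=\frac{r(N-R)}{R(N-r)}.
\end{equation}
It is strictly decreasing in $r$ and strictly increasing in $R$. One also has $\theta(r,R)=\theta(N-R,N-r)$.

\begin{lem}\label{lem:flat}
Let $a,b\geq 1$ with $a+b<N$. Then
$$\theta(a,a+b)+\theta(b,a+b)+\theta(a,N-b)=\pi.$$
\end{lem}
\begin{proof}
Let $U,U'$ be disjoint subsets of cardinalities $a,b$. Since $v_{U\cup U'}=v_U+v_{U'}$, the first two terms add up to the angle between $v_U$ and $v_{U'}$. The vector $-v_{U'}$ is attached to the complement of $U'$, which contains $U$. Hence the third term is the angle between $v_U$ and $-v_{U'}$.
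\end{proof}

\begin{defn}[Brady and McCammond, \cite{BM}]
The \emp{diagonal link} $\Delta(L)$ is the order complex of $L\setminus\{\zero,\one\}$, in which each maximal simplex is identified with the spherical simplex spanned by the directions of $v_{\{1\}},v_{\{1,2\}},\dots,v_{\{1,\dots,N-1\}}$, the element of rank $r$ corresponding to $v_{\{1,\dots,r\}}$. It is endowed with the length metric, points in different components being at infinite distance.
\end{defn}

An edge $x<y$ therefore has length $\theta(\rk x,\rk y)<\pi/2$. An anti-isomorphism of lattices induces an isometry of diagonal links.

\begin{defn}
Two elements of $L\setminus\{\zero,\one\}$ are \emp{remote} in $L$ if their distance in $\Delta(L)$ is at least $\pi$.
\end{defn}

\begin{rmq}\label{rmq:compl}
Remote elements $x,y$ are \emp{complementary}, that is, $x\wedge y=\zero$ and $x\vee y=\one$. Otherwise they would be joined by a path with at most two edges, passing through their meet or their join.
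\end{rmq}

\subsection{Spindles and edge geodesics}\label{sec:spindles}
A \emp{closed geodesic} is a locally isometric map from a circle. An \emp{edge geodesic} of $\Delta(L)$ is a closed geodesic whose image lies in the $1$-skeleton. We identify it with the cyclic sequence $(x_j)$ of vertices through which it passes. A given element of $L$ may occur more than once; by a vertex of the geodesic we always mean a term of the sequence.

\begin{defn}
A vertex $x_j$ is a \emp{peak} if $x_{j-1}$ and $x_{j+1}$ are both smaller than $x_j$, and a \emp{valley} if they are both greater. The \emp{local interval} at $x_j$ is $[\zero,x_j]$ in the first case and $[x_j,\one]$ in the second.
\end{defn}

\begin{prop}[see {\cite[Section 6]{BM}}]\label{prop:zigzag}
The vertices of an edge geodesic are alternately peaks and valleys, and the two neighbors of each vertex are remote in its local interval. The number of edges is even and at least $6$.
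\end{prop}
\begin{proof}
A maximal simplex of $\Delta(L)$ is a chamber of the Coxeter complex of $\mathfrak{S}_N$. The link of its vertex of rank $r$ is a chamber for $\mathfrak{S}_r\times\mathfrak{S}_{N-r}$. Hence the link of a vertex $x$ in $\Delta(L)$ is the spherical join of $\Delta([\zero,x])$ and $\Delta([x,\one])$, where an interval of rank $1$ has empty diagonal link. The two directions of a geodesic through $x$ are at distance at least $\pi$ in this link (see \cite[Chapters I.5 and I.7]{BH}). Vertices in different factors of the join are at distance $\pi/2$. So the two neighbors lie in the same factor, and they are remote there.

In particular the two neighbors of a vertex are distinct, which excludes a geodesic with two edges. If there were four edges, both peaks would be equal to the join of the two valleys by Remark \ref{rmq:compl}, which is excluded for the same reason.
\end{proof}

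A cyclic sequence of alternating peaks and valleys, such that the neighbors of each vertex are complementary in its local interval, is called a \emp{spindle} in \cite{BM}. Every edge geodesic is a spindle. The following example shows that this property alone does not bound the length by $2\pi$.

\begin{exple}\label{ex:spindle}
Let $L=\NC_4\times\NC_4$, which has rank $6$ and is an interval of $\NC_8$. We omit singletons when writing partitions. Consider
$$A=(12|34,\ \zero),\qquad B=(14|23,\ 13),\qquad C=(\zero,\ 24).$$
One has $A\vee B=(\one,13)$, $B\vee C=(14|23,\one)$ and $C\vee A=(12|34,24)$. Checking each factor separately, one sees that
$$A<A\vee B>B<B\vee C>C<C\vee A>A$$
is a spindle. The ranks are $2,4,3,5,1,3$, so that the squared cosines of the edge lengths are $\frac14,\frac12,\frac15,\frac1{25},\frac15,\frac12$. The total length is
$$\frac{5\pi}{6}+2\arccos\frac{1}{\sqrt5}+\arccos\frac15\approx 6.2017<2\pi.$$
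\end{exple}

\section{Heavy vertices of an edge geodesic}

In this section we isolate the vertices at which an edge geodesic can save length, and we show that they impose strong conditions on the singletons.

\subsection{Ranks of remote elements}
In this subsection $L$ is still an arbitrary finite graded lattice of rank $N$.

\begin{lem}\label{lem:shortcut}
Let $x,y$ be remote in $L$.
\begin{enumerate}
\item If there is an atom $w\leq x$ such that $w\vee y$ covers $y$, then $\rk x+\rk y\geq N$.
\item If there is a coatom $h\geq x$ such that $y$ covers $h\wedge y$, then $\rk x+\rk y\leq N$.
\end{enumerate}
\end{lem}
\begin{proof}
It suffices to prove $(1)$, since $(2)$ is the same statement for the opposite lattice. Set $a=\rk x$, $b=\rk y$ and assume that $a+b<N$. Then $w\vee y$ has rank $b+1<N$. Hence $x\geq w<w\vee y>y$ is a path in $\Delta(L)$. By Lemma \ref{lem:flat} its length is
$$\theta(1,a)+\theta(1,b+1)+\theta(b,b+1)=\pi+\theta(1,a)-\theta(1,N-b).$$
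This is less than $\pi$ because $a<N-b$, a contradiction.
\end{proof}

\begin{defn}
Consider an edge geodesic of $\Delta(L)$. The \emp{excess} of a peak of rank $R$ whose neighbors have ranks $r,r'$ is $r+r'-R$. The excess of a valley of rank $r$ whose neighbors have ranks $R,R'$ is $N+r-R-R'$. A vertex is \emp{heavy} if its excess is positive.
\end{defn}

An anti-isomorphism exchanges peaks and valleys and preserves the excess. In a modular lattice every vertex has excess zero.

\begin{lem}\label{lem:light}
Consider an edge geodesic of $\Delta(L)$.
\begin{enumerate}
\item The two edges at a vertex which is not heavy have total length greater than $\pi/2$.
\item If neither $x_j$ nor $x_{j+1}$ is heavy, then the three edges from $x_{j-1}$ to $x_{j+2}$ have total length at least $\pi$. Equality holds if and only if $x_j$ and $x_{j+1}$ both have excess zero.
\end{enumerate}
\end{lem}
\begin{proof}
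For $(1)$ we may assume that the vertex is a peak. By \eqref{eq:theta},
$$\cos^2\theta(r,R)+\cos^2\theta(r',R)<\frac{r}{R}+\frac{r'}{R}\leq 1,$$
which gives the claim.

For $(2)$ we may assume, reversing the path if necessary, that $x_j$ is the peak. Write $\rk x_{j+1}=a$ and $\rk x_j=a+b$. The hypothesis says that $\rk x_{j-1}\leq b$ and $\rk x_{j+2}\geq N-b$. Hence the total length is at least $\theta(b,a+b)+\theta(a,a+b)+\theta(a,N-b)$, which is $\pi$ by Lemma \ref{lem:flat}. The case of equality follows from the strict monotonicity of $\theta$.
\end{proof}

\subsection{Singletons}
From now on, $L$ is a classical noncrossing partition lattice of rank $N$, and we fix an edge geodesic of $\Delta(L)$. The special role of singletons is close in spirit to that of the universal vertices of \cite{HKS}.

\begin{lem}\label{lem:singletons}
Let $P$ be a heavy peak with neighbors $A$ and $B$. Then $A$, $B$ and $P$ have the same singletons.
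\end{lem}
\begin{proof}
A singleton of $P$ is a singleton of $A$ and of $B$. Conversely, assume that $i$ is a singleton of $A$ but not of $P$. Let $h$ be obtained from $P$ by turning $i$ and $\iota(i)$ into singletons. By Remark \ref{rmq:cut} it is a coatom of $[\zero,P]$, and $h\geq A$. Since $A\vee B=P$, we do not have $h\geq B$, so that $i$ is not a singleton of $B$. By the same remark, $B$ covers $h\wedge B$. Point $(2)$ of Lemma \ref{lem:shortcut}, applied in $[\zero,P]$, gives $\rk A+\rk B\leq\rk P$, a contradiction. The same argument applies to $B$.
\end{proof}

\begin{exple}
The diagonal link of $\NC_4$ is a bipartite graph with edges of length $\pi/3$. The elements $12|34$ and $14|23$ have the same rank and no common neighbor, hence are remote. Their ranks add up to $4>3$, and indeed neither of them has a singleton.
\end{exple}

\begin{defn}
A heavy peak is \emp{full} if it has no singleton. A heavy valley $x$ is full if $K(x)$ has no singleton. A vertex is \emp{critical} if it is heavy and not full.
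\end{defn}

\begin{lem}\label{lem:full}
Both edges at a full vertex have length greater than $\pi/4$.
\end{lem}
\begin{proof}
Applying $K$ if necessary, we may assume that the vertex is a peak $P$, with neighbors $A$ and $B$. No block of $P$ is a block of $A$. Indeed, since $A\wedge B=\zero$, the points of such a block would be singletons of $B$, contradicting Lemma \ref{lem:singletons}. Hence each non-invariant block of $P$ contains at least two blocks of $A$, which are not invariant either. This gives $\nu(A)\geq 2\nu(P)$. By \eqref{eq:rank} we get
$$N-\rk A=\frac{\nu(A)-\nu(\one)}{2}\geq \nu(P)-\nu(\one)=2(N-\rk P).$$
By \eqref{eq:theta} we conclude that $\cos^2\theta(\rk A,\rk P)<1/2$. The same holds for $B$.
\end{proof}

\begin{lem}\label{lem:distancetwo}
If $x_j$ and $x_{j+2}$ are both heavy, then they are both full.
\end{lem}
\begin{proof}
Again we may assume that they are peaks. By Lemma \ref{lem:singletons} each of them has the same singletons as $x_{j+1}$. A common singleton of $x_j$ and $x_{j+2}$ would be a singleton of $x_j\vee x_{j+2}=\one$. But $\one$ has no singleton, since each circle carries at least two points of $E$.
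\end{proof}

\section{Hexagons}

The results of the previous section will be enough for geodesics with at least eight edges. In this section, we consider an edge geodesic with six edges. We write $A,B,C$ for its valleys. By Proposition \ref{prop:zigzag} and Remark \ref{rmq:compl}, the peaks are
$$P=A\vee B,\qquad P'=C\vee A,\qquad P''=B\vee C.$$
Moreover, the meet of two valleys is $\zero$, the join of two peaks is $\one$, and
$$A=P\wedge P',\qquad B=P\wedge P'',\qquad C=P'\wedge P''.$$

\subsection{Adjacent heavy vertices}

\begin{prop}\label{prop:adjacent}
In an edge geodesic with six edges, no two heavy vertices are adjacent.
\end{prop}
\begin{proof}
By symmetry it suffices to show that $P$ and $A$ are not both heavy. Since $P''\neq\one$, we have $K(P'')\neq\zero$. Hence there is a chord $\eta$ joining two distinct gaps which is disjoint from $|P''|$, and therefore from $|B|\cup|C|$. The same holds for $\iota\eta$. There are points of $E$ on both sides of $\eta$, and $A\vee B\vee C=\one$. By \eqref{eq:join}, the chord $\eta$ must meet the hull of some block $Q_0$ of $A$. Let $Q$ be the block of $P$ containing $Q_0$. Since $\eta$ avoids $E$, both $Q_0$ and $Q$ have points on each side of $\eta$. We distinguish two cases.

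Assume first that $Q_0$ is the only block of $A$ contained in $Q$ whose hull meets $\eta$. Let $h$ be obtained from $P$ by cutting $Q$ along $\eta$. It is a coatom of $[\zero,P]$ by Remark \ref{rmq:cut}. We have $h\geq B$, because $|B|$ meets neither $\eta$ nor $\iota\eta$. By our assumption, $h\wedge A$ is obtained from $A$ by cutting $Q_0$ along $\eta$, so it is covered by $A$. Point $(2)$ of Lemma \ref{lem:shortcut}, applied in $[\zero,P]$, gives $\rk A+\rk B\leq\rk P$. Hence $P$ is not heavy.

Assume now that $\eta$ meets the hulls of at least two blocks of $A$ contained in $Q$. Choose two of them which are consecutive along $\eta$, and let $\sigma\subset\eta$ be the segment between their hulls. It lies in the hull of $Q$, so it does not meet the hull of any block of $A$ which is not contained in $Q$. The interior of $\sigma$ is therefore disjoint from $|A|\cup|C|$. Set
$$w=\Pi(|A|\cup\sigma\cup\iota\sigma),\qquad w'=\Pi(|A|\cup|C|\cup\sigma\cup\iota\sigma).$$
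By Lemma \ref{lem:merge}, the element $w$ covers $A$, and $w'$ covers or is equal to $P'$. We have $w\leq P$ since $\sigma\subset|P|$. As $P\wedge P'=A$, it follows that $w\not\leq P'$. Hence $P'<w\vee P'\leq w'$, so that $w\vee P'$ covers $P'$. Point $(1)$ of Lemma \ref{lem:shortcut}, applied in $[A,\one]$ to the remote elements $P$ and $P'$, gives
$$(\rk P-\rk A)+(\rk P'-\rk A)\geq N-\rk A.$$
Hence $A$ is not heavy.
\end{proof}

\subsection{A rank inequality}
The join in $L$ is in general coarser than the join of set partitions, because crossing blocks have to be merged. The point of the next lemma is that each crossing involves only two blocks.

\begin{lem}\label{lem:pairs}
Let $x,y,z\in L$ with $x\vee y\vee z=\one$. Let $f:E\to\mathbb{R}$ be constant on each block of $x\vee y$, of $y\vee z$ and of $z\vee x$. Then $f$ is constant on each circle.
\end{lem}
\begin{proof}
By \eqref{eq:join}, two points of $E$ on the same circle are connected by a sequence of blocks of $x$, $y$ or $z$ in which consecutive blocks have intersecting hulls. By \eqref{eq:join} again, two consecutive blocks lie in a single block of one of the three pairwise joins. Hence $f$ takes the same value on all blocks of the sequence.
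\end{proof}

\begin{nota}
Let $V$ be the Euclidean space of functions $v:E\to\mathbb{R}$ such that $v\circ\iota=-v$. For $x\in L$, let $V_x\subset V$ consist of the functions whose sum over each block of $x$ is zero.
\end{nota}

The orthogonal complement of $V_x$ in $V$ consists of the functions which are constant on each block of $x$. Such functions vanish on invariant blocks, so that this complement has dimension $\nu(x)/2$. By \eqref{eq:rank} we get $\dim V_x=\rk x$. Moreover $V_x\subset V_y$ if $x\leq y$. These are the moved spaces of Brady and Watt (see \cite{BW}).

\begin{prop}\label{prop:rank}
For an edge geodesic with six edges, one has
$$\rk P+\rk P'+\rk P''\geq N+\rk A+\rk B+\rk C.$$
\end{prop}
\begin{proof}
Consider the linear maps
$$V_A\oplus V_B\oplus V_C\overset{\alpha}{\longrightarrow}V_P\oplus V_{P''}\oplus V_{P'}\overset{\beta}{\longrightarrow}V_{\one},$$
where $\alpha(a,b,c)=(a-b,b-c,c-a)$ and $\beta$ is the sum of the three components. We have $\beta\circ\alpha=0$. It therefore suffices to show that $\beta$ is surjective and $\alpha$ is injective.

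A function in $V$ which is orthogonal to the image of $\beta$ is constant on the blocks of the three peaks. By Lemma \ref{lem:pairs} applied to $A,B,C$, it is constant on each circle, hence orthogonal to $V_{\one}$. So $\beta$ is surjective.

The kernel of $\alpha$ is isomorphic to $V_A\cap V_B\cap V_C$. Let $v$ lie in this intersection. Its sum over each circle is zero. Hence there is a function $f$ on the set of gaps which increases by $v(i)$ when one passes the point $i\in E$ clockwise. If two gaps lie in the same block of $K(A)$, the points of $E$ between them form a union of blocks of $A$, so $f$ takes the same value on them. Thus $f$ is constant on the blocks of $K(A)$, and similarly on those of $K(B)$ and $K(C)$. These three partitions are the pairwise joins of $K(P)$, $K(P')$ and $K(P'')$, and
$$K(P)\vee K(P')\vee K(P'')=K(A\wedge B)=\one.$$
By Lemma \ref{lem:pairs} applied to the lattice on the set of gaps, $f$ is constant on each circle. Hence $v=0$.
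\end{proof}

\begin{rmq}\label{rmq:theta}
The inequality does not follow from the existence of a linear representation. Consider the lattice of flats of the complete bipartite graph $K_{2,3}$, which has rank $4$. The three paths joining the two trivalent vertices are flats of rank $2$, and their pairwise unions are flats of rank $3$. These six flats form an edge geodesic. It violates the inequality, and its length is $6\arccos(1/\sqrt3)<2\pi$.
\end{rmq}

\section{Application: the length of an edge geodesic}

In this section we combine the previous results. Recall that $L$ is a classical noncrossing partition lattice of rank $N$.

\subsection{Geodesics with at least eight edges}

\begin{lem}\label{lem:segment}
Consider $m\geq 2$ consecutive edges of an edge geodesic. If none of the $m-1$ vertices between them is critical, then their total length is greater than $m\pi/4$.
\end{lem}
\begin{proof}
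Each of these vertices is either full or not heavy. For $m=2$, the claim follows from Lemma \ref{lem:full} or from point $(1)$ of Lemma \ref{lem:light}. Let $m=3$. If neither of the two inner vertices is heavy, the length is at least $\pi$ by point $(2)$ of Lemma \ref{lem:light}. Otherwise one of them is full. The outer edge at this vertex is longer than $\pi/4$, and the case $m=2$ applies to the other two edges. For $m>3$ we split the path into paths with two or three edges.
\end{proof}

\begin{prop}\label{prop:long}
An edge geodesic with at least eight edges has length greater than $2\pi$.
\end{prop}
\begin{proof}
Assume first that no two critical vertices are adjacent. We cut the geodesic at all its critical vertices, or at any one vertex if none is critical. Lemma \ref{lem:segment} applies to each of the resulting paths. Hence the total length is greater than $8\cdot\pi/4$.

Assume now that two adjacent vertices, say $x_0$ and $x_1$, are critical. By Lemma \ref{lem:distancetwo}, none of the vertices $x_{-2},x_{-1},x_2,x_3$ is heavy. By point $(2)$ of Lemma \ref{lem:light}, the path from $x_{-3}$ to $x_0$ and the path from $x_1$ to $x_4$ both have length at least $\pi$. Together with the edge from $x_0$ to $x_1$, they form seven consecutive edges of the geodesic, which concludes the proof.
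\end{proof}

\subsection{Geodesics with six edges}

\begin{prop}\label{prop:threefull}
Consider an edge geodesic with six edges in which $x_j$ and $x_{j+2}$ are heavy for some $j$. Then its length is greater than $2\pi$.
\end{prop}
\begin{proof}
Applying $K$ if necessary, we may assume that $x_j$ and $x_{j+2}$ are peaks. They are full by Lemma \ref{lem:distancetwo}. Every valley is adjacent to one of them, hence has no singleton by Lemma \ref{lem:singletons}. A valley therefore has at most $\#E/2$ blocks, and by \eqref{eq:rank} its rank is at least $\#E/4\geq N/2$. It follows that the third peak is also heavy and has no singleton. By Lemma \ref{lem:full}, the six edge lengths $\theta_1,\dots,\theta_6$ all lie in $(\pi/4,\pi/2)$.

Consider the $i$-th edge, and let $r_i<R_i$ be the ranks of its endpoints. Set
$$s=1-\frac{r_i}{N},\qquad t=1-\frac{R_i}{N},\qquad \gamma_i=\cos^2\theta_i.$$
We have $s\leq 1/2$ and $0<\gamma_i<1/2$. Equation \eqref{eq:theta} reads $t(1-s)=\gamma_i s(1-t)$. Solving for $t$ gives
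$$\frac{R_i-r_i}{N}=s-t=\frac{(1-\gamma_i)\,s(1-s)}{1-(1-\gamma_i)s}.$$
Now $s(1-s)\leq 1/4$, and the denominator is at least $(1+\gamma_i)/2$. Hence
$$\frac{R_i-r_i}{N}\leq\frac{1-\gamma_i}{2(1+\gamma_i)}=\frac12-\frac{\gamma_i}{1+\gamma_i}<\frac12-\frac23\gamma_i.$$
We sum these inequalities over the six edges. Each vertex lies on two edges, so the left hand sides add up to at least $2$ by Proposition \ref{prop:rank}. We obtain
$$\sum_{i=1}^6\cos^2\theta_i<\frac32.$$
The function $\cos^2$ is convex on $[\pi/4,\pi/2]$. The average $\bar\theta$ of the $\theta_i$ therefore satisfies $\cos^2\bar\theta<1/4$, that is, $\bar\theta>\pi/3$.
\end{proof}

\noindent We can now prove our main result.

\begin{thm}\label{thm:final}
Let $L$ be a finite product of noncrossing partition lattices of types $A$ and $B$.
\begin{enumerate}
\item Every edge geodesic of $\Delta(L)$ has length at least $2\pi$.
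\item An edge geodesic has length $2\pi$ if and only if it has six edges and there are two opposite vertices such that the four other vertices have excess zero.
\end{enumerate}
\end{thm}
\begin{proof}
By Propositions \ref{prop:zigzag} and \ref{prop:long} we may assume that there are six edges. By Proposition \ref{prop:adjacent}, no two heavy vertices are adjacent. If two of them are at distance two along the geodesic, then the length is greater than $2\pi$ by Proposition \ref{prop:threefull}, and the condition in $(2)$ fails. In the remaining case, there is a pair of opposite vertices which contains all the heavy vertices. Any such pair cuts the geodesic into two paths with three edges, and point $(2)$ of Lemma \ref{lem:light} applies to both of them. This gives $(1)$ and $(2)$.
\end{proof}

\noindent By the description of the intervals of $\Pc$ recalled in Subsection \ref{sec:nc}, we get:

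\begin{cor}\label{cor:final}
Let $\Pc$ be the lattice of simple elements of a dual braid monoid of type $A_n$ or $B_n$, where $n$ is arbitrary. No diagonal link of an interval of $\Pc$ contains a closed geodesic of length less than $2\pi$ in its $1$-skeleton.
\end{cor}

\begin{rmq}
The geodesic hypothesis entered the proof only through Remark \ref{rmq:compl} and Lemma \ref{lem:shortcut}. Hence we have shown slightly more: a spindle of length less than $2\pi$ has a vertex whose two neighbors are joined, in the diagonal link of its local interval, by a path of length less than $\pi$ with at most three edges.

Corollary \ref{cor:final} does not imply that the dual braid complex is $\mathrm{CAT}(0)$. It shows that a short closed geodesic, if there is one, has to meet the interior of a simplex of dimension at least two. Two features of our argument are lost for such a geodesic. Firstly, its direction at a given point is a weighted chain of partitions, so that the failure of modularity is no longer measured by a single integer. Secondly, the number of simplices which it crosses is no longer bounded in terms of its length alone, so that there is no obvious substitute for the reduction to hexagons.
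\end{rmq}

\end{document}
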